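# THE K-THEORY OF THE CONNES–DUBOIS-VIOLETTE QUANTUM 3-SPHERES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the universal $C^*$-algebra of the Connes–Dubois-Violette 3-sphere for almost every parameter in the chamber adjacent to the round sphere. It is an extension of a fiber product of two fields of noncommutative tori by an infinite direct sum of matrix algebras, whose sizes come from a continued fraction. Using this description, we prove that $K_1$ vanishes and that $K_0$ is free abelian of infinite rank. In particular, the unitary that defines the sphere is trivial in $K$-theory.

## Introduction

The best understood quantum 3-spheres have the $K$-groups of $S^3$. This holds for $SU_q(2)$, for Matsumoto's spheres [10], and for the family of Baum, Hajac, Matthes and Szymański [3]. The latter authors obtained $K_0\cong K_1\cong\mathbb Z$ from a quantum Heegaard splitting, and asked when one may expect a deformation to preserve $K$-theory.

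The spheres $S^3_\varphi$ of Connes and Dubois-Violette [4] are a natural test of this question, because their definition is itself $K$-theoretic. They are the universal solutions of $\mathrm{ch}_{1/2}(U)=0$ for a $2\times2$ unitary $U$, which plays the role of the generator of $K^1(S^3)$. Special parameters give Matsumoto's spheres, while generic parameters give quotients of Sklyanin's elliptic algebras [17]. In the generic case, an analysis of the $C^*$-algebra was announced in [5], and [5, 6] construct a homomorphism from it to a noncommutative nilmanifold. To our knowledge, neither the $C^*$-algebra nor its $K$-groups have been determined.

We determine both. A parameter $\varphi$ in the chamber adjacent to the round sphere has a rotation number $\theta$, which is irrational for almost every $\varphi$. For irrational $\theta$ we construct an exact sequence
$$0\to\bigoplus_{(\varepsilon,k)\in\mathcal R}M_k(\mathbb C)^{\oplus4}\to C(S^3_\varphi)\to\{F\in C([0,\tfrac12],B)\mid F(0)\in B_0,\ F(\tfrac12)\in B_{1/2}\}\to0 .$$
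Here $B$ is the irrational rotation algebra, $B_0$ and $B_{1/2}$ are proper subalgebras, and $\mathcal R$ indexes the best one-sided rational approximations of $2\theta$. We deduce that
$$K_0(C(S^3_\varphi))\cong\bigoplus_{\mathbb N}\mathbb Z,\qquad K_1(C(S^3_\varphi))=0 .$$
So there are parameters arbitrarily close to the round sphere for which neither $K$-group is classical, and for which every odd Fredholm module pairs to zero with $U$.

The sequence has a geometric reading. The level sets of a generic quadratic form on $S^3$ are a family of tori, two pinched tori, and 2-spheres filling four balls. The tori deform to $B$, and the pinched tori to $B_0$ and $B_{1/2}$. The four balls break up into isolated matrix algebras, so the quantum space behaves like a sphere with holes.

The difficulty is to control all bounded representations of an algebra with no evident circle symmetry or weight operator. We obtain a weight operator as a quotient of two linear forms. The idea of solving a generalized eigenvalue problem in the Sklyanin algebra is due to Rosengren [15, 16], who worked in finite-dimensional representations and proved positivity of the invariant form in a range of small dimensions. We carry it out inside the $C^*$-algebra.

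Several other ingredients have precedents. Our description of the relations is in the spirit of [11], with the linear forms of Rains [14]. Their exchange relation corresponds to the line modules of [9]. The torus representations are those of [18, 6]. Finite-dimensional simple modules were classified, without regard to unitarity, in [20]. Orbit-breaking subalgebras and their excision property are due to Putnam [12, 13]. A similar transition from spheres to tori, for a different algebra, appears in [1].

Section 1 fixes notation and proves an excision lemma. Section 2 decomposes the $C^*$-algebra over a central subalgebra and finds its finite-dimensional fibers. Section 3 identifies the remaining fibers, and Section 4 computes the $K$-groups. We do not treat rational $\theta$. For the other chamber of the moduli space we prove only that $K_0$ almost always has infinite rank.

## 1. Preliminaries

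### 1.1. The spheres $S^3_\varphi$

Let $q_0=1$, and let $q_1,q_2,q_3$ be $i$ times the Pauli matrices. For $\varphi\in\mathbb R^4$, the algebra $A=C(S^3_\varphi)$ is the universal unital $C^*$-algebra generated by self-adjoint elements $x_0,\dots,x_3$ such that
$$U=\sum_\alpha e^{i\varphi_\alpha}q_\alpha\otimes x_\alpha$$
is unitary. When $\varphi_0=0$, this means that $Q:=\sum x_\alpha^2$ equals $1$ and that, for cyclic permutations $(k,l,m)$ of $(1,2,3)$,
$$\cos\varphi_k\,[x_0,x_k]=i\sin(\varphi_l-\varphi_m)\{x_l,x_m\},\qquad \cos(\varphi_l-\varphi_m)[x_l,x_m]=-i\sin\varphi_k\,\{x_0,x_k\}.\tag{1.1}$$
Until Corollary 4.4 we assume that
$$0=\varphi_0<\varphi_3<\varphi_2<\varphi_1<\pi/2.\tag{1.2}$$

Let $V$ be the vector space with basis $x_\alpha$, and let $R\subseteq V\otimes V$ be spanned by the six relations (1.1). We use the following facts [4, 5, 6, 19].

- **(S1)** The equations $\sum e^{2i\varphi_\alpha}p_\alpha^2=\sum e^{-2i\varphi_\alpha}p_\alpha^2=0$ define a smooth elliptic curve $E\subseteq\mathbb P^3$. For $p\in E$ there is a unique point $\sigma(p)$ such that $R$ vanishes at $(p,\sigma(p))$. The tensor $Q$ vanishes there too, and $\sigma$ is a translation of $E$.
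- **(S2)** Changing the signs of an even number of coordinates acts on $E$ as a translation of order at most two.
- **(S3)** If $\sigma$ has infinite order, the space $K$ of tensors vanishing on its graph is $R\oplus Z$. Here $Z$ is two-dimensional, contains $Q$, and consists of tensors $\sum c_\alpha x_\alpha\otimes x_\alpha$ that are central modulo (1.1).

The automorphism $x_\alpha\mapsto-x_\alpha$ defines a $\mathbb Z/2$-grading. We mark even parts by the superscript $\mathrm{ev}$.

### 1.2. Theta functions

Complex conjugation $j$ preserves $E$. It has no fixed points there, since the numbers $e^{2i\varphi_\alpha}$ lie in an open half-plane. Hence we can write
$$E=\mathbb C/\Lambda,\qquad\Lambda=\mathbb Z+\tau\mathbb Z,\quad\tau\in i\mathbb R_{>0},\qquad jz=\bar z+\tfrac12,\qquad\sigma(z)=z+\eta .$$
As $R$ is closed under adjoints, $j\sigma=\sigma^{-1}j$, so $\operatorname{Re}\eta\in\frac12\mathbb Z$. If $\operatorname{Re}\eta\equiv\frac12$, then $\sigma(p)=jp$ for some $p$, and (S1) gives $\sum|p_\alpha|^2=0$. This is impossible, so we may take $\eta=\theta\tau$ with $\theta$ real. We call $\theta$ the *rotation number*.

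Locally $\theta$ is a real-analytic function on the chamber (1.2). It is not constant. Indeed, $\sigma\ne\mathrm{id}$ by (1.1), whereas, as $\varphi\to0$ along a ray, $E$ tends to a smooth curve and $\sigma$ tends to the identity. Thus $\theta$ is irrational for almost every $\varphi$. **From now on $\theta$ is irrational.**

Write $[z]=\vartheta_1(z|\tau)$. This function is odd, has simple zeros on $\Lambda$, is positive on $\frac12+i\mathbb R$, and satisfies $\overline{[z]}=[\bar z]$ and
$$[z+1]=-[z],\qquad[z+\tau]=-e^{-\pi i\tau-2\pi iz}[z].$$
For $c+d=e+f$ we have the Weierstrass identity
$$[z-c][z-d][z'-e][z'-f]-[z-e][z-f][z'-c][z'-d]=[c-e][c-f][z-z'][z+z'-c-d].\tag{1.3}$$

The points of a real hyperplane section of $E$ have a real sum, which becomes $0$ after a real shift of the origin. Then $V$ is identified with the span of the functions
$$X(a,b,c,d)(z)=[z-a][z-b][z-c][z-d],\qquad a+b+c+d=0 .$$
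After rescaling this identification, $x^*(z)=\overline{x(\bar z+\frac12)}$. In particular $X(a,b,c,d)^*\propto X(ja,jb,jc,jd)$. The sign $\propto$ means equality up to a nonzero scalar, and in such formulas the arguments matter only modulo $\Lambda$.

### 1.3. An exact sequence for subalgebras

The following is a version of Putnam's excision theorem [13], with a direct proof. Let $P$ be a projection with infinite-dimensional range and kernel on a separable Hilbert space. Put $\delta(x)=PxP^\perp+P^\perp xP$, and let $\mathcal K$ denote the compact operators.

**Lemma 1.1.** *Let $\rho_\pm$ be unital representations of a $C^*$-algebra $B$. Suppose that $(\delta\rho_+,\delta\rho_-)$ maps $B$ onto $\delta(\mathcal K)\oplus\delta(\mathcal K)$, and let $B'$ be its kernel. Then there is an exact sequence*
$$0\to K_1(B')\to K_1(B)\xrightarrow{\ \mathrm{ind}\ }\mathbb Z^2\to K_0(B')\to K_0(B)\to0,$$
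*where $\mathrm{ind}$ is given by the Fredholm indices of $P\rho_\pm(\cdot)P$.*

*Proof.* Let $\mathcal E$ be the $C^*$-algebra of pairs of operators commuting with $P$ modulo $\mathcal K$, and let $\mathcal E'$ consist of the pairs commuting with $P$. The extension of four Calkin algebras by $\mathcal K\oplus\mathcal K$ shows that $K_0(\mathcal E)=0$ and that $K_1(\mathcal E)\cong\mathbb Z^2$ by the index. By Kuiper's theorem [8], the unitary groups $U_k(\mathcal E')$ are contractible.

The groups $U_k(B)$ and $U_k(\mathcal E)$ act isometrically on the Banach manifold of pairs of projections differing from $P^{\oplus k}$ by compact operators. In both cases the orbit map of $(P^{\oplus k},P^{\oplus k})$ has a surjective derivative. By the Bartle–Graves theorem [2, 7], such a map has continuous local sections. Each of the two orbits therefore contains a ball of fixed radius about each of its points, and so is a union of components. The orbit maps are principal bundles with fibers $U_k(B')$ and $U_k(\mathcal E')$.

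Thus the second orbit is weakly equivalent to $U_k(\mathcal E)$, and the first orbit is a union of its components. As $k\to\infty$, the homotopy sequence of the first bundle and Bott periodicity give the exact sequence
$$K_1(B)\to K_1(\mathcal E)\to K_0(B')\to K_0(B)\to K_0(\mathcal E)\to K_1(B')\to K_1(B)\to K_1(\mathcal E).\qquad\square$$

## 2. The universal C*-algebra

### 2.1. The central elements

View $F\in K$ as a function of two variables. Then $G(z,z')=F(z,z'-\eta)/[z'-z-2\eta]$ is entire and has the same quasi-periodicity as $G(z',z)$. The quotient
$$\hat F(n)=\frac{G(z,z')-G(z',z)}{[z'-z]},\qquad n=z+z'-\eta,\tag{2.1}$$
is entire and invariant under $(z,z')\mapsto(z+\lambda,z'-\lambda)$ for $\lambda\in\Lambda$. Hence it depends only on $n$. It has the quasi-periodicity of $[n]^2$, so it lies in the span of $[n]^2$ and $[n+\frac12]^2$.

For real $n$, let $\Sigma_n$ be the line $\operatorname{Re}z=\frac n2-\frac14$ modulo $\tau\mathbb Z$. We identify it with the circle by $\zeta=e^{2\pi i\operatorname{Im}z/|\tau|}$. The irrational rotation algebra $B$ is generated by $C(\Sigma_n)$ and a unitary $S$ with $Sg(z)S^*=g(z+\eta)$. It is graded by $S\mapsto-S$. On this line put
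$$z'=n+\eta-z=\bar z+\tfrac12+\eta,\qquad s(z)=e^{8\pi i\operatorname{Re}z\operatorname{Im}z/|\tau|}\big([z'-z][z'-z-2\eta]\big)^{-1/2}.$$
For $x\in V$ the product $xs$ is $\tau$-periodic. Define a $*$-preserving linear map $V\to B$ by
$$\pi_n(x)=xsS+(x^*sS)^*=x_+S+x_-S^*,\qquad x_+=x(z)s(z),\quad x_-=x(z')\overline{s(z-\eta)}.\tag{2.2}$$

**Lemma 2.1.** *The map $F\mapsto\hat F$ vanishes on $R$ and identifies $Z$ with the span of $[n]^2$ and $[n+\frac12]^2$. Let $\Omega(p)\in Z$ correspond to $[n+p][n-p]$. If $c+d=e+f=-a-b$ and $a'+b'=a+b+2\eta$, then, modulo $R$,*
$$\begin{aligned}&X(a',b',c-\eta,d-\eta)\,X(a,b,e,f)-X(a',b',e-\eta,f-\eta)\,X(a,b,c,d)\\&\qquad=[c-e][c-f][a'-a-\eta][a'-b-\eta]\;\Omega(a+b+\eta).\end{aligned}\tag{2.3}$$
*For real $n$ we have $\hat Q(n)>0$, and $\hat Q(n)^{-1/2}\pi_n$ defines a graded homomorphism $A\to B$.*

*Proof.* Let $F=\sum x\otimes y\in K$. In $\sum\pi_n(x)\pi_n(y)$, the coefficients of $S^{\pm2}$ are multiples of $F(z,z+\eta)$ and $F(z',z'+\eta)$, so they vanish. The remaining term is
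$$|s(z)|^2F(z,z'-\eta)+|s(z-\eta)|^2F(z',z-\eta)=\hat F(n).$$
In particular $\hat Q(n)=\sum\pi_n(x_\alpha)^2>0$.

By (S2), an even sign change acts on $V$ by $x(z)\mapsto\kappa e^{\beta z}x(z+\lambda/2)$ with $\lambda\in\Lambda$. It therefore multiplies $\hat F$ by a function that does not depend on $F$. Taking $F=Q$ shows that this function is $1$. Each relation (1.1) is negated by some even sign change, so $\hat F=0$ on $R$. This proves the last assertion.

Let $F$ be the tensor on the left of (2.3). By (1.3), it lies in $K$ and
$$G(z,z')=-[c-e][c-f][z+z'+a+b][z-a'][z-b'][z'-a-\eta][z'-b-\eta].$$
A second use of (1.3) gives $\hat F(n)=[c-e][c-f][a'-a-\eta][a'-b-\eta][n+p][n-p]$ with $p=a+b+\eta$. These functions span a two-dimensional space, so the remaining assertions follow from (S3). $\square$

From now on $\pi_n$ denotes the normalized homomorphism. Let $\Omega_0,\Omega_1\in Z$ correspond to $[n]^2$ and $[n+\frac12]^2$. They are self-adjoint, since $\widehat{F^*}=\overline{\hat F}$ on $\mathbb R$ by the calculation above. For $t\in\mathbb R/\mathbb Z$ put
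$$r(t)=-[t\tau]^2/[t\tau+\tfrac12]^2,\qquad\omega_0(t)=\Omega_0+r(t)\Omega_1,\qquad\omega_1(t)=\Omega_1+r(t)\Omega_0 .$$
The function $r$ is even and increases on $[0,\frac12]$ from $0$ to $\vartheta_4(0)^2/\vartheta_3(0)^2<1$. The identity
$$[\tfrac12]^2[n+p][n-p]=[n]^2[p+\tfrac12]^2-[n+\tfrac12]^2[p]^2$$
gives $\Omega(t\tau)\propto\omega_0(t)$ and $\Omega(\frac12+t\tau)\propto\omega_1(t)$.

For a linear functional $\chi$ on $Z$, let $A_\chi$ be the quotient of $A$ by the relations $F=\chi(F)$, $F\in Z$. Let $\mathcal X$ be the set of $\chi$ with $A_\chi\ne0$. Then $A$ is a $C(\mathcal X)$-algebra with fibers $A_\chi$, and $\mathcal X$ contains the functionals $\chi_n(F)=\hat F(n)/\hat Q(n)$. On $[0,\frac12]$ the ratio $[n]^2/[n+\frac12]^2$ increases from $0$ to $\infty$. Hence the $\chi_n$ with $0\le n\le\frac12$ are distinct, and they are exactly the points of $\mathcal X$ that are nonnegative on both $\Omega_0$ and $\Omega_1$.

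Replacing $x(z)$ by $x(z+\frac14)$ preserves all our normalizations. It exchanges $\Omega_0$ and $\Omega_1$, and it replaces $\pi_n$ by $\pi_{n+1/2}$ up to a graded automorphism of $B$. We refer to this as the *symmetry*.

### 2.2. A weight operator

Fix $\mu\in(0,\frac12)$ and $\chi\in\mathcal X\setminus\{\chi_\mu\}$. We work in $A_\chi$, where elements of $Z$ are scalars and $\Omega(\mu)\neq0$. Put
$$a=\tfrac\mu2-\tfrac14,\qquad b=a+\tfrac12+\eta,\qquad c_t=-a-\eta+t\tau,\qquad d_t=-a-\tfrac12-t\tau .$$
These points have sum $0$ and distinct real parts modulo $1$. In $E$ they satisfy
$$ja=b-\eta,\qquad jb=a-\eta,\qquad jc_t=d_t+\eta,\qquad jd_t=c_t+\eta.\tag{2.4}$$
The relations (2.4) are symmetric in $a,b$ and in $c_t,d_t$. They remain true when $(a,b)$ is replaced by $(a\pm\eta,b\mp\eta)$.

A *circle-valued element* $\mathbf t$ of a $C^*$-algebra is a unital homomorphism $g\mapsto g(\mathbf t)$ from $C(\mathbb R/\mathbb Z)$. For a continuous family $y_t=\sum g_\alpha(t)x_\alpha$ in $V$ we write $y(\mathbf t)=\sum x_\alpha g_\alpha(\mathbf t)$, with the functions on the right.

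**Lemma 2.2.** *If $\{e,f\}$ is not one of the pairs $\{c_t,d_t\}$ in $E$, then $N=X(a,b,e,f)$ is invertible in $A_\chi$. There are a smooth periodic family $X_t\propto X(a,b,c_t,d_t)$ and a circle-valued element $\mathbf t$ of $A_\chi^{\mathrm{ev}}$ with $X(\mathbf t)=0$. In every representation, $\ker X_t$ is the eigenspace $\mathbf t=t$.*

*Proof.* Choose representatives $e',f'$ of $je-\eta$, $jf-\eta$ with $e'+f'=e+f$. The pairs $\{e',f'\}$ and $\{e,f\}$ coincide in $E$ only if $\operatorname{Re}e\equiv-a$ modulo $\frac12$, which we have excluded. Put $N'=X(a,b,e',f')$. Then
$$N^*\propto X(a-\eta,b-\eta,e'+\eta,f'+\eta),\qquad N'^*\propto X(a-\eta,b-\eta,e+\eta,f+\eta).$$
In (2.3), call $(a',b')$ the left pair and $(a,b)$ the right pair. We use (2.3) three times.

1. The left pair $(a,b)$ and the right pair $(a-\eta,b-\eta)$ give $NN^*=\kappa N'N'^*$ with $\kappa\ne0$.
2. The same left pair and a generic right pair with sum $a+b-2\eta$ give $Ny_1+N'y_2=\Omega(\mu)$.
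3. The left pair $(e'+\eta,f'+\eta)$ and the right pair $(e,f)$ give $N^*y_3+y_4N=\Omega(\mu)$.

Here $y_1,\dots,y_4\in V$. The first two identities show that $\kappa>0$ and that $N^*$ is bounded below. The third shows that $N$ is bounded below. Thus $N$ is invertible, and so is $N'$.

Rescale $N'$ so that $\kappa=1$. Then $w=N^{-1}N'$ is unitary. Define $X_t=N'-\xi(t)N\propto X(a,b,c_t,d_t)$, so that $\xi$ is a smooth embedding of the circle in $\mathbb C$. By the first assertion, $N'-\lambda N$ is invertible for $\lambda$ outside the image of $\xi$. Hence $\mathbf t=\xi^{-1}(w)$ is defined and has the required properties. $\square$

We fix such an $N$. The pairs $(a\pm\eta,b\mp\eta)$ give in the same way families $X_t^\pm$ and circle-valued elements $\mathbf t^\pm$.

**Lemma 2.3.** *For each row of the table there is a smooth periodic family $Y_t\in V$, independent of $\chi$, that vanishes at the two indicated points and is not a multiple of $X_t$, such that $Y=Y(\mathbf t)$ satisfies*
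$$g(\mathbf t')Y=Yg(\mathbf t+\epsilon),\qquad Y^*Y=\omega(\mathbf t),\qquad YY^*=\omega(\mathbf t'-\epsilon).$$

| $Y$ | zeros | $\mathbf t'$ | $\epsilon$ | $\omega(t)$ |
|---|---|---|---|---|
| $Y_{ac}$ | $a,\ c_t$ | $\mathbf t^+$ | $\theta$ | $\omega_0(t)$ |
| $Y_{ad}$ | $a,\ d_t$ | $\mathbf t^+$ | $-\theta$ | $\omega_1(t-\theta)$ |
| $Y_{bc}$ | $b,\ c_t$ | $\mathbf t^-$ | $\theta$ | $\omega_1(t+\theta)$ |
| $Y_{bd}$ | $b,\ d_t$ | $\mathbf t^-$ | $-\theta$ | $\omega_0(t-2\theta)$ |

*Proof.* In each row, $\omega(t)$ is proportional to $\Omega$ evaluated at $\eta$ plus the sum of the two zeros. By the symmetries of (2.4), it suffices to treat the first row. Write $c,d$ for $c_t,d_t$. Complex line bundles over a circle are trivial, so there is a smooth periodic family $Y_t\propto X(a,c,e,f)$ with $\{e,f\}\ne\{b,d\}$.

Put $X^+=X^+_{t+\theta}\propto X(a+\eta,b-\eta,c+\eta,d-\eta)$. By (2.3), $X^+Y_t=y_tX_t$ modulo $R$ for some $y_t\in V$. This $y_t$ is unique and continuous in $t$, since $R$ contains no tensor of rank one. Substituting $\mathbf t$ on the right gives $w^+Y=Y\xi^+(\mathbf t+\theta)$, where $w^+,\xi^+$ are the analogues of $w,\xi$. The Fuglede–Putnam theorem yields the intertwining relation. In particular, $Y^*Y$ commutes with $\mathbf t$, and $YY^*$ commutes with $\mathbf t^+$.

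In any representation let $H=\ker X_t$ and $H^+=\ker X^+$. Choose $Y'=X(a',c',b-\eta,d-\eta)$ with $\{a',c'\}\ne\{a+\eta,c+\eta\}$, and for the moment scale $Y_t$ to be $X(a,c,e,f)$. Apply (2.3) with the right pairs $(a,c)$ and $(b-\eta,d-\eta)$. It gives $Y_tH\subseteq H^+$, $Y'H^+\subseteq H$ and
$$Y'Y_t|_H=\gamma\,\Omega(t\tau),\qquad Y_tY'|_{H^+}=\gamma\,\Omega(t\tau),$$
where $\gamma=[b-e][b-f][a'-a-\eta][a'-c-\eta]\ne0$.

The forms $X_t^*\propto X(a-\eta,b-\eta,c+\eta,d+\eta)$ and $X^+$ are independent, so they span the forms vanishing at $b-\eta$ and $c+\eta$. Both $Y_t^*$ and $Y'$ vanish at $b-\eta=ja$, and neither vanishes at $c+\eta=jd$. Hence
$$Y_t^*\in\gamma'Y'+\mathbb CX_t^*+\mathbb CX^+\qquad\text{with }\gamma'\ne0 .$$
It follows that the adjoint of $Y_t:H\to H^+$ is $\gamma'Y'|_{H^+}$. Thus, for unit vectors $\psi\in H$ and $\psi^+\in H^+$,
$$\|Y\psi\|^2=\gamma_1(t)\omega_0(t),\qquad\|Y^*\psi^+\|^2=\gamma_1(t)\omega_0(t),$$
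where $\gamma_1(t)\ne0$ depends neither on $\chi$ nor on the representation.

Every character of the commutative algebra $C^*(\mathbf t,Y^*Y)$ extends to a state of $A_\chi$, whose GNS vector is a joint eigenvector. Therefore $Y^*Y=(\gamma_1\omega_0)(\mathbf t)$. Likewise $YY^*=(\gamma_1\omega_0)(\mathbf t^+-\theta)$.

Now take $\chi=\chi_n$ with $n\in(0,\frac12)\setminus\{\mu\}$. Then $\omega_0,\omega_1>0$, so $Y_{ac}$ and $Y_{ad}$ are invertible. Since $Y_{ad}^*Y_{ac}$ shifts $\mathbf t$ by $2\theta$, the spectrum of $\mathbf t$ is the whole circle. Hence $\gamma_1$ is positive and independent of the auxiliary choices. These choices can locally be made smoothly, so $\gamma_1$ is smooth. Dividing $Y_t$ by $\gamma_1(t)^{1/2}$ completes the proof. $\square$

Put $D=Y_{ad}^*Y_{ac}$ and $\Phi(t)=\omega_0(t)\,\omega_1(t+\theta)$. Lemma 2.3 gives
$$g(\mathbf t)D=Dg(\mathbf t+2\theta),\qquad D^*D=\Phi(\mathbf t),\qquad DD^*=\Phi(\mathbf t-2\theta).\tag{2.5}$$

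**Proposition 2.4.** *The algebra $A_\chi^{\mathrm{ev}}$ is generated by $\mathbf t$ and $D$. For $x\in V$,*
$$N^*x=g_+(\mathbf t)D+g_0(\mathbf t)+g_-(\mathbf t)D^*,\tag{2.6}$$
*where $g_\pm$ are independent of $\chi$ and $g_0$ is linear in $\chi$.*

*Proof.* For each $t$, the form $X_t$ and the families in the first two rows of the table are a basis of the forms vanishing at $a$. Any such form $x$ therefore equals $Y_{ac}g_1(\mathbf t)+Y_{ad}g_2(\mathbf t)$. For $x=N$ the functions $g_1,g_2$ have no zeros, because $N$ does not vanish at $c_t$ or $d_t$. Multiplying out gives (2.6) for these $x$.

For forms vanishing at $b$, the same argument gives (2.6) with $D'=Y_{bd}^*Y_{bc}$ in place of $D$. Compare the two expansions of $N^*N$. Their terms are eigenvectors of $\operatorname{Ad}e^{2\pi i\mathbf t}$ for three distinct eigenvalues, so $D'=g(\mathbf t)D$ with $g$ independent of $\chi$. This proves (2.6) on two distinct hyperplanes, hence on $V$. Finally, $xy=(N^*x^*)^*(N^*N)^{-1}(N^*y)$ for $x,y\in V$. $\square$

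The polar part $u$ of $N$ is an odd unitary, so
$$A_\chi=A_\chi^{\mathrm{ev}}\oplus A_\chi^{\mathrm{ev}}u.\tag{2.7}$$

### 2.3. The finite-dimensional fibers

Write $\{\cdot\}$ for the fractional part, and put
$$\mathcal R=\big\{(\varepsilon,k)\ \big|\ \varepsilon=\pm1,\ k\ge1,\ \{2\varepsilon k\theta\}<\{2\varepsilon l\theta\}\text{ for }0<l<k\big\}.$$
This set is infinite. The numbers $k$ that occur are the denominators of the convergents and intermediate fractions of $2\theta$.

Suppose that $\chi\in\mathcal X$ is none of the $\chi_n$. By the symmetry we may assume that $\chi(\Omega_0)<0$. Since $\omega_0(\mathbf t)\ge0$, we have
$$\chi(\Omega_1)>0,\qquad\chi(\Omega_0)=-r(\nu)\chi(\Omega_1)\tag{2.8}$$
for a unique $\nu\in(0,\frac12]$.

**Proposition 2.5.** *There is a point $\chi\in\mathcal X$ satisfying (2.8) if and only if $2\nu=\{2\varepsilon k\theta\}$ for some $(\varepsilon,k)\in\mathcal R$. In that case $A_\chi\cong M_k(\mathbb C)\oplus M_k(\mathbb C)$.*

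*Proof.* Under (2.8) we have $\omega_1>0$, because $r<1$. So $\Phi$ is negative on $(-\nu,\nu)$, zero at $\pm\nu$, and positive elsewhere.

Consider an irreducible representation of $A_\chi^{\mathrm{ev}}$, and let $t$ be in the spectrum of $\mathbf t$. By (2.5), neither $t$ nor $t-2\theta$ lies in $(-\nu,\nu)$. Moreover, $t+2\theta$ is in the spectrum unless $t=\pm\nu$, and $t-2\theta$ is in the spectrum unless $t-2\theta=\pm\nu$. Every half-orbit of the rotation by $2\theta$ enters $(-\nu,\nu)$ within a bounded time. Hence the spectrum is finite and contains a string
$$t_l=t_0+2l\theta\quad(1\le l\le k),\qquad t_0,t_k\in\{\pm\nu\},\qquad t_1,\dots,t_{k-1}\notin[-\nu,\nu].$$
As $t_0\ne t_k$, this says that $2\nu=\{2\varepsilon k\theta\}$ with $(\varepsilon,k)\in\mathcal R$. The pair $(\varepsilon,k)$ is determined by $\nu$, and the representation must be
$$\mathbf t|l\rangle=t_l|l\rangle,\qquad D|l\rangle=\Phi(t_l)^{1/2}|l+1\rangle\qquad(1\le l\le k).\tag{2.9}$$
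Thus $A_\chi^{\mathrm{ev}}\cong M_k(\mathbb C)$. Since $\operatorname{Ad}u$ is inner on this algebra, (2.7) gives $A_\chi\cong M_k(\mathbb C)^{\oplus2}$.

For the converse, let $\chi$ be any real functional on $Z$, and let $\mathbf t,D$ be any operators satisfying (2.5). Denote the right side of (2.6) by $L(x)$. We claim that
$$\sum L(x)L(y^*)^*=\chi(F)L(N)\qquad\text{for }F=\sum x\otimes y\in K,\tag{2.10}$$
where $\chi$ is extended by zero on $R$.

By (2.5), the difference of the two sides is a combination of $D^2,D,1,D^*,D^{*2}$. Its coefficients are functions of $\mathbf t$ that are homogeneous polynomials in $\chi$. In the fibers $A_{\chi_n}$ with $0<n<\mu$, the identity (2.10) holds because $L(x)=N^*x$. There $D$ is invertible and $\mathbf t$ has full spectrum, so all five coefficients vanish. The positive multiples of these $\chi_n$ fill an open set. Hence the coefficients vanish identically, which proves the claim.

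Given $(\varepsilon,k)\in\mathcal R$, choose $\chi$ satisfying (2.8) and take the matrices (2.9). With $g_1,g_2$ the coefficients of $N$ from the preceding proof,
$$L(N)=M^*\omega_1(\mathbf t-\theta)^{-1}M,\qquad M=Dg_1(\mathbf t)+\omega_1(\mathbf t-\theta)g_2(\mathbf t).$$
The matrix $M$ is triangular with invertible diagonal, so $L(N)$ is positive and invertible. Taking $F=Q$ in (2.10) now shows that $\chi(Q)>0$. Rescale $\chi$ so that $\chi(Q)=1$, and put $m_\alpha=L(N)^{-1/2}L(x_\alpha)$.

By (2.10), the matrices $\sum e^{i\varphi_\alpha}q_\alpha\otimes m_\alpha$ and $\sum e^{-i\varphi_\alpha}q_\alpha^*\otimes m_\alpha$ are co-isometries. They act on a finite-dimensional space, so they are unitary. Therefore
$$x_\alpha\mapsto\begin{pmatrix}0&m_\alpha\\m_\alpha^*&0\end{pmatrix}$$
is a representation of $A$. On its first block $Z$ acts by $\chi$, so $\chi\in\mathcal X$. $\square$

Consequently, $\mathcal X$ consists of the arc $\{\chi_n\mid0\le n\le\frac12\}$ and two sequences of isolated points. Each sequence is indexed by $\mathcal R$ and converges to one end of the arc.

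## 3. The fiber-product C*-algebra

We now identify the fibers over the arc. At its ends we need to know how the fiber sits inside $B$. This requires dividing $D$ by the factor responsible for the zero of $\Phi$.

**Proposition 3.1.** *For $0\le n\le\frac12$, the map $\pi_n$ is injective on $A_{\chi_n}$. It is onto $B$ when $0<n<\frac12$. For $n=0$ there is a unitary $v$ such that*
$$B^{\mathrm{ev}}=C^*(\mathbf t,v),\qquad g(\mathbf t)v=vg(\mathbf t+2\theta),\qquad\pi_0(A^{\mathrm{ev}})=C^*\big(\mathbf t,\ vg(\mathbf t):g(0)=0\big).$$

*Proof.* By the symmetry we may assume that $n<\frac12$. Choose $\mu>n$. We omit $\pi_n$ from the notation.

*Step 1: kernels.* A smooth function $k(z,t)=\sum k_l(z)e^{2\pi ilt}$ on $\Sigma_n\times\mathbb R/\mathbb Z$ acts on $\Xi\in B$ by
$$k\cdot\Xi=\sum k_l(z)\,\Xi\,e^{2\pi il\mathbf t}.$$
This makes $B$ a module over the smooth functions. By (2.2), $y(\mathbf t)=y_+\cdot S+y_-\cdot S^*$ for every smooth family $y_t$, where we absorb the normalizing constant into $s$.

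The form $X_t$ vanishes neither at $z\in\Sigma_n$ nor at $z'$. Since $X(\mathbf t)=0$, we can put $\Xi=X_+\cdot S=-X_-\cdot S^*$ and obtain
$$y(\mathbf t)=k_y\cdot\Xi,\qquad k_y=\frac{y_t(z)}{X_t(z)}-\frac{y_t(z')}{X_t(z')}.$$
If $y_t/X_t$ has exactly two poles $p,p'$, then (1.3) gives
$$k_y=\kappa(t)\,\frac{[z-z']\,[n+\eta-p-p']}{\beta_p(z)\beta_{p'}(z)},\qquad\beta_p(z)=[z-p][z'-p],\quad\kappa(t)\neq0.\tag{3.1}$$
For $Y_{ac}$, $Y_{ad}$ and $N$, the second factor in the numerator is, respectively,
$$[n+t\tau],\qquad[n-\tfrac12+\eta-t\tau],\qquad[n+\mu+2\eta].$$
Only the first of these can vanish.

*Step 2: division.* Let $\ell_n(t)=1-e^{2\pi i(t+n/\tau)}$. By (3.1), the function $\hat k=k_{Y_{ac}}/\ell_n$ is smooth in $(n,z,t)$ and has no zeros. Thus
$$Y_{ac}=\hat Y\ell_n(\mathbf t),\qquad\hat Y=\hat k\cdot\Xi,$$
and $\hat Y$ depends norm-continuously on $n\in[0,\mu)$. For $n>0$, Lemma 2.3 gives
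$$g(\mathbf t^+)\hat Y=\hat Yg(\mathbf t+\theta),\qquad\hat Y^*\hat Y=h_n(\mathbf t),\qquad\hat Y\hat Y^*=h_n(\mathbf t^+-\theta),$$
where
$$h_n(t)=\frac{[\frac12]^2\,|[n+t\tau]|^2}{\hat Q(n)\,[t\tau+\frac12]^2\,|\ell_n(t)|^2}.$$
The function $h_n$ extends continuously to $n=0$ and stays positive. So the three relations hold at $n=0$ as well, and $\hat Y$ is invertible. The operator $Y_{ad}$ is invertible because $\omega_1>0$.

Let $v$ be the polar part of $Y_{ad}^*\hat Y$. It is a unitary that shifts $\mathbf t$ by $2\theta$, and
$$D=v\,h(\mathbf t)\,\ell_n(\mathbf t)\tag{3.2}$$
for a positive function $h$. Put $C=C^*(\mathbf t,v)\subseteq B^{\mathrm{ev}}$. By Proposition 2.4, $C$ contains $\pi_n(A^{\mathrm{ev}})$.

*Step 3: $C=B^{\mathrm{ev}}$.* By (3.1), the kernels $\hat k$, $k_{Y_{ad}}$, $k_N$ equal $\beta_{c_t}$, $\beta_{d_t}$, $\beta_b$, up to a common nonvanishing factor and nonvanishing functions of $t$. All the $\beta_p$ lie in one two-dimensional space of theta functions. Two of them, $\beta_p$ and $\beta_{p'}$, are independent unless $p\equiv p'$ or $p+p'\equiv n+\eta$. In particular, $\beta_{c_t}$ and $\beta_{d_t}$ are a basis.

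The function $\varpi=\beta_a/\beta_b$ is elliptic of degree two, with fibers $\{z,z'\}$. It is finite and injective on $\Sigma_n$. Expanding $\beta_a$ in the basis above gives
$$\varpi(z)N=\hat Yg_1(\mathbf t)+Y_{ad}\,g_2(\mathbf t).$$
Both $N^{-1}Y_{ad}$ and $Y_{ad}^{-1}\hat Y$ belong to $C$, so $N^{-1}\varpi(z)N\in C$. Hence the $C^*$-algebra $uCu^*=NCN^{-1}$ contains $C(\Sigma_n)$, as well as $\pi_n(A^{\mathrm{ev}})$.

Since $z\ne z'$ in $E$, the functionals $x\mapsto x_\pm(z)$ are independent at every $z$. So $S$ and $S^*$ are combinations of the $x_\alpha$ with left coefficients in $C(\Sigma_n)$. Writing $S^2=S\,(S^*)^*$ shows that $S^2\in uCu^*$. Thus $uCu^*=B^{\mathrm{ev}}$, and $C=B^{\mathrm{ev}}$.

*Step 4: image and kernel.* The function $\ell_n$ has no zeros for $n>0$, and $\ell_0$ vanishes only at $t=0$. So (3.2), Proposition 2.4 and (2.7) give the stated images.

The universal $C^*$-algebra of the relations (2.5) has a circle action rotating $D$, whose fixed-point algebra is generated by $\mathbf t$. Its map to $C$ is equivariant for the action rotating $v$, and is injective on the fixed-point algebra. Hence this map is injective. It factors through a surjection onto $A_{\chi_n}^{\mathrm{ev}}$, so $\pi_n$ is injective on the even part. Being graded, $\pi_n$ is injective on $A_{\chi_n}$. $\square$

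Put $B_0=\pi_0(A)$, $B_{1/2}=\pi_{1/2}(A)$ and
$$\mathcal T=\{F\in C([0,\tfrac12],B)\mid F(0)\in B_0,\ F(\tfrac12)\in B_{1/2}\}.$$

**Theorem 3.2.** *Let $\varphi$ satisfy (1.2) and have irrational rotation number. The homomorphisms $\pi_n$ define an exact sequence*
$$0\longrightarrow\bigoplus_{(\varepsilon,k)\in\mathcal R}M_k(\mathbb C)^{\oplus4}\longrightarrow C(S^3_\varphi)\longrightarrow\mathcal T\longrightarrow0.\tag{3.3}$$

*Proof.* The family $\pi_n$ is point-norm continuous, so it defines a homomorphism $A\to\mathcal T$. Its image contains $C([0,\frac12])$ and has the same fibers as $\mathcal T$. By a partition of unity, it is onto.

By Proposition 3.1, the kernel consists of the elements that vanish in all fibers over the arc. The fiber norm is upper semicontinuous, so the kernel is the $c_0$-direct sum of the fibers over the isolated points. These are given by Proposition 2.5 and the symmetry. $\square$

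In any representation of a fiber over the arc, the spectrum of $\mathbf t$ contains a half-orbit and is infinite. Thus the ideal in (3.3) lists all finite-dimensional irreducible representations. For $k=1$ they are the eight classical points $x_\alpha=\pm1$.

Cutting the interval at its midpoint presents $\mathcal T$ as a fiber product
$$\mathcal T=\mathcal T_0\oplus_B\mathcal T_{1/2}\tag{3.4}$$
over the noncommutative torus. This is the counterpart of the Heegaard splitting of [3]. Evaluation at the outer endpoint is a homotopy equivalence $\mathcal T_n\to B_n$ for $n=0,\frac12$.

## 4. The K-groups

Recall that $K_0(B)\cong\mathbb Z^2$ and that $K_1(B)$ is free on $[\zeta]$ and $[S]$ (Pimsner–Voiculescu).

**Lemma 4.1.** *For $n=0,\frac12$ we have $K_0(B_n)\cong\mathbb Z^3$ and $K_1(B_n)\cong\mathbb Z$. The map $K_0(B_n)\to K_0(B)$ is surjective, and the map $K_1(B_n)\to K_1(B)$ is injective.*

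*Proof.* By the symmetry we may take $n=0$. Represent $B^{\mathrm{ev}}$ irreducibly on $\ell^2(\mathbb Z)$ by
$$\rho(g(\mathbf t))|l\rangle=g(2l\theta)|l\rangle,\qquad\rho(v)|l\rangle=|l+1\rangle .$$
Let $P$ be the projection onto the span of the $|l\rangle$ with $l\le0$. Then $\delta\rho$ takes compact values and vanishes on $B_0^{\mathrm{ev}}$.

*Step 1: $\delta\rho$ maps $B^{\mathrm{ev}}$ onto $\delta(\mathcal K)$, with kernel $B_0^{\mathrm{ev}}$.* Let $m=(m_{kl})$ be a finite matrix in $\delta(\mathcal K)$. Choose $0\le h\le1$ with $h(0)=1$ and sufficiently small support, and put
$$\tilde m=\sum m_{kl}\,v^kh(\mathbf t)v^{-l}.$$
The finitely many relevant translates of $h$ have disjoint supports. Hence $\|\tilde m\|\le\|m\|$ and $\delta\rho(\tilde m)=m$. Summing a geometric series of such lifts proves surjectivity.

Suppose that a finite sum $\sum v^lg_l(\mathbf t)$ lies in the kernel. Then so does each term. For $l>0$ this means that $g_l$ vanishes at $0,-2\theta,\dots,-2(l-1)\theta$. In that case $v^lg_l(\mathbf t)$ is a limit of sums of products of $l$ elements $vg(\mathbf t)$ with $g(0)=0$, so it lies in $B_0^{\mathrm{ev}}$. Terms with $l<0$ are handled by taking adjoints.

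For an arbitrary finite sum $x$, apply this to $x-\tilde m$ with $m=\delta\rho(x)$. We get $\operatorname{dist}(x,B_0^{\mathrm{ev}})\le\|\delta\rho(x)\|$. By continuity this holds on all of $B^{\mathrm{ev}}$, which identifies the kernel.

*Step 2: extending $\rho$ to $B$.* Consider an irreducible representation of $B^{\mathrm{ev}}$. If $0$ is an eigenvalue of $\mathbf t$, the representation is equivalent to $\rho$. Otherwise $v$ is a strong limit of elements $vg(\mathbf t)$ with $g(0)=0$, and the restriction to $B_0^{\mathrm{ev}}$ is irreducible. The commutant of $\rho(B_0^{\mathrm{ev}})$ is spanned by $P$ and $P^\perp$. So $\rho$ is the only irreducible representation with reducible restriction.

The odd unitary $u\in B_0$ normalizes both $B^{\mathrm{ev}}$ and $B_0^{\mathrm{ev}}$. Hence $\rho\circ\operatorname{Ad}u=\operatorname{Ad}W\circ\rho$ for a unitary $W$, and $WPW^*$ is $P$ or $P^\perp$. We rescale $W$ so that $W^2=\rho(u^2)$.

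The unitary $u$ is $S$ times an even unitary, so $\operatorname{Ad}u$ acts trivially on $K_1(B^{\mathrm{ev}})$. If $WPW^*=P^\perp$, then $\operatorname{Ad}u$ would reverse the index of $P\rho(v)P$, which is $\pm1$. Therefore $W$ commutes with $P$.

*Step 3: excision.* For even $x,y$ put $\rho_\pm(x+yu)=\rho(x)\pm\rho(y)W$. These are representations of $B$, and
$$\delta\rho_\pm(x+yu)=\delta\rho(x)\pm\delta\rho(y)W .$$
By Step 1 and (2.7), Lemma 1.1 applies with $B'=B_0$.

The two representations differ by the automorphism $S\mapsto-S$, which is homotopic to the identity. So the image of $\mathrm{ind}$ lies in the diagonal of $\mathbb Z^2$. It is the whole diagonal, because of $v$. The kernel and the cokernel of $\mathrm{ind}$ are thus both infinite cyclic, and the lemma follows. $\square$

**Lemma 4.2.** *The map $K_1(B_0)\oplus K_1(B_{1/2})\to K_1(B)$ is an isomorphism.*

*Proof.* Take $N=X(a,b,e,e-1)$ with $e=\frac14-a-\frac\eta2$, and recall that $-\frac14<a<0$. Let $J(\lambda)$ be the mean of $\log|N/N^*|$ over the circle $\operatorname{Re}z=\lambda$ in $E$.

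By Jensen's formula, $J$ is continuous and piecewise linear. Its slope jumps up at zeros and down at poles of the elliptic function $N/N^*$. The contributions of $a$ and $b$ cancel those of $jb$ and $ja$. Modulo $1$, only two corners remain: a minimum at $\frac14-a$ and a maximum at $-\frac14-a$. Since $J(\lambda+\frac12)=-J(\lambda)$, the function $J$ is positive on $(-\frac12-a,-a)$. This interval contains $[-\frac14,0]$.

For $n=0,\frac12$, the circle $\Sigma_n$ lies at $\lambda=-\frac14,0$ respectively, and $N_+$ has no zeros on it. Up to a positive scalar,
$$\pi_n(N)=N_+S\,(1+S^*N_+^{-1}N_-S^*).$$
By unique ergodicity, the weighted shift $S^*N_+^{-1}N_-S^*$ has spectral radius at most $e^{-J(\lambda)}<1$. Hence
$$[\pi_n(N)]=[S]+\deg(N_+)\,[\zeta].$$

The function $Ns$ is continuous on the cylinder $-\frac14\le\operatorname{Re}z\le0$. It has exactly one zero there, namely the simple zero of $N$ at $a$. So the two degrees differ by one, and $[\pi_0(N)]$, $[\pi_{1/2}(N)]$ form a basis of $K_1(B)$. The map in question is therefore onto. By Lemma 4.1 its domain is $\mathbb Z^2$, so it is an isomorphism. $\square$

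The Mayer–Vietoris sequence of (3.4), as in [3], now reads
$$\begin{array}{ccccc}K_0(\mathcal T)&\longrightarrow&\mathbb Z^3\oplus\mathbb Z^3&\xrightarrow{\ \text{onto}\ }&\mathbb Z^2\\\uparrow&&&&\downarrow\\\mathbb Z^2&\xleftarrow{\ \ \cong\ \ }&\mathbb Z\oplus\mathbb Z&\longleftarrow&K_1(\mathcal T).\end{array}$$
Hence $K_0(\mathcal T)\cong\mathbb Z^4$ and $K_1(\mathcal T)=0$.

The lower left arrow is the same as for the classical Heegaard splitting. The difference lies in the upper right arrow. Classically, the Bott class of the middle torus extends to neither solid torus, and this produces $K^1(S^3)$. Here every class in $K_0(B)$ extends.

The ideal in (3.3) has trivial $K_1$, and its $K_0$ is free abelian of countably infinite rank. The six-term sequence of (3.3) gives our main result.

**Theorem 4.3.** *Let $\varphi$ satisfy (1.2) and have irrational rotation number, as almost every such $\varphi$ does. Then*
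$$K_0(C(S^3_\varphi))\cong\mathbb Z^4\oplus\bigoplus_{\mathcal R}\mathbb Z^4\cong\bigoplus_{\mathbb N}\mathbb Z,\qquad K_1(C(S^3_\varphi))=0 .$$
*In particular, the class of the defining unitary $U$ is zero.*

The twisting duality of [6] carries part of this conclusion to the whole moduli space.

**Corollary 4.4.** *For almost every $\varphi\in\mathbb R^4$, the group $K_0(C(S^3_\varphi))$ has infinite rank.*

*Proof.* The isomorphism class of $C(S^3_\varphi)$ does not change if we permute the angles, add a common constant to them, or change one of them by $\pi$ [6]. Up to these operations, almost every parameter either lies in (1.2) or is obtained from such a parameter $\varphi$ by subtracting $\pi/2$ from two angles. It remains to treat a parameter $\tilde\varphi$ of the second kind, where $\varphi$ has irrational rotation number.

Let $\gamma$ be the unitary in $C(S^3_\varphi)\rtimes\mathbb Z/2$ implementing the sign change of the two corresponding generators. Put $\tilde x_\alpha=ix_\alpha\gamma$ for these two indices and $\tilde x_\alpha=x_\alpha\gamma$ for the others. These elements are self-adjoint, and
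$$U\gamma=\sum e^{i\tilde\varphi_\alpha}q_\alpha\otimes\tilde x_\alpha .$$
By universality, the crossed product also equals $C(S^3_{\tilde\varphi})\rtimes\mathbb Z/2$.

Since $\tilde x_\alpha^2=x_\alpha^2$, the central subalgebra $C(\mathcal X)$ lies in $C(S^3_{\tilde\varphi})$. Each of the infinitely many isolated points of $\mathcal X$ therefore cuts out a nonzero finite-dimensional direct summand of $C(S^3_{\tilde\varphi})$. The units of these summands are independent in $K_0$. $\square$
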